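\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Shifted columns and asymptotically optimal flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Flat torus, spectral optimization, lattice points, lattice sphere packing, root lattice.}
\subjclass[2020]{Primary 58J50. Secondary 35P15, 11H31, 11P21}

\begin{abstract}
Maximize the $k$-th Laplace eigenvalue over flat tori of dimension $d$ and unit volume. We determine the limiting shape of the maximizers as $k\to\infty$, in every dimension. They collapse onto a long circle, and their rescaled cross-sections approach the duals of the densest lattice packings in dimension $d-1$. The maximal eigenvalue is found with relative error $O(k^{-2})$.

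For $d\leq 9$ we find the maximizers exactly when $k$ is large, confirming for such $k$ the values obtained numerically by Kao, Osting and Turner in dimensions up to $8$. For $d=2$ we find them for every $k$, which proves the conjecture of Kao, Lai and Osting on flat tori.

The main tool is a sharp lower bound for the total length of the chords of a ball that lie over the points of a lattice.
\end{abstract}

\maketitle

\section{\bf Introduction}

Which flat torus of unit volume has the largest $k$-th eigenvalue, and what becomes of that torus as $k$ grows? Equivalently, how should one shape a large ellipsoid centered at the origin so that it contains as few integer points as its volume permits? For $k=1$ this is the lattice sphere packing problem. We show that as $k\to\infty$ it becomes the lattice sphere packing problem again, in one dimension less.

Kao, Lai and Osting \cite{KLO} found a local maximizer for each $k$ in dimension $2$, and conjectured that it is the global one. Lagac\'e \cite{Lagace} proved that the maximizers degenerate in dimensions $d\leq 10$ and bounded their injectivity radius, leaving open the higher dimensions, the limiting shape and the asymptotic value of the maximum. Kao, Osting and Turner \cite{KOT} found explicit candidates by computation for each $d\leq 8$.

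Theorem~\ref{th:collapse} solves the asymptotic problem in all dimensions. Theorem~\ref{th:exact} gives the exact maximum for $d\leq 9$ and large $k$, and Theorem~\ref{th:plane} proves the Kao--Lai--Osting conjecture for flat tori. For each $d$ from $3$ to $8$, finitely many values of $k$ remain undecided.

Our starting point is the work of Laugesen and Liu \cite{LL} on shifted lattice points under stretched curves. They control degeneration by inequalities, proved column by column, that remain valid under extreme stretching, and they bring in asymptotic formulas only afterward. They also show that for negative shifts a single column can outperform the area term, so that the optimizer degenerates. A general lattice is a union of columns parallel to its shortest vector, each column having its own shift. We count in these columns uniformly in the shifts, prove that a single occupied column is optimal, and finally optimize the shifts of the empty columns around it.

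\begin{remark}
The lattices competing with the single column may collapse in several directions at unrelated rates, and so a Weyl law with remainder cannot identify the winner. A further difficulty is that the packing constant in the answer is unknown in most dimensions. We get around both problems by manufacturing a lattice packing out of each competitor, at a controlled cost in volume. The devices used for that purpose, namely random sublattices, random shears, and stretching along short vectors, go back to Rogers \cite{Rogers} and Davenport and Rogers \cite{DR}.
\end{remark}

\section{\bf Results}\label{sec:results}

Fix $d\geq2$. Throughout the paper
\[
n=d-1,\qquad m=\lceil k/2\rceil .
\]
Given a lattice $L\subset\R^d$ with dual $L^*$, the torus $T_L=\R^d/L^*$ has volume $1/\det L$. Its eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ are the numbers $4\pi^2|w|^2$ for $w\in L$. We seek
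\[
\Lambda_{k,d}=\sup_L\ \lambda_k(T_L)\Vol(T_L)^{2/d},\qquad k\geq1 .
\]

Call a point \emph{interior} if it lies in the open unit ball, and define the counting function
\[
N(L)=\#\{w\in L:|w|<1\} .
\]
This number is odd, and so $\lambda_k(T_L)\geq4\pi^2$ exactly when $N(L)\leq2m-1$. By scaling,
\begin{equation}\label{eq:dictionary}
\Lambda_{k,d}=4\pi^2D_m^{-2/d},\qquad\text{where}\quad D_m=\min\{\det L:N(L)\leq2m-1\} .
\end{equation}
The minimum is attained. Indeed, the constraint is closed and forces all nonzero vectors to have length at least $1/m$, so that Mahler's compactness theorem applies \cite[Chapter~V]{Cassels}. Write $S(m)$ for the set of minimizing lattices. Up to scaling, the maximizers of the $k$-th eigenvalue are the tori $T_L$ with $L\in S(m)$.

Let $\Delta_n$ be the least determinant of a lattice in $\R^n$ having no nonzero interior point. Lattices attaining this value are called \emph{critical}. They give the densest lattice packings by balls of diameter $1$, and $\Delta_n^{-2/n}$ is Hermite's constant.

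Finally, write $\ell(L)$ for the length of a shortest nonzero vector $v\in L$, and $L'$ for the orthogonal projection of $L$ onto $v^\perp\cong\R^n$. If there are several shortest vectors, choose any one of them.

\begin{theorem}[Optimal tori collapse onto a circle]\label{th:collapse}
Let $d\geq2$. For all large $m$, each $L\in S(m)$ has $\ell(L)=1/m$, all its interior points are multiples of its shortest vector, and
\begin{equation}\label{eq:twosided}
\frac{\Delta_n}{m}\Big(1-\frac1{4m^2}\Big)^{\!n/2}\leq D_m\leq\frac{\Delta_n}{m} .
\end{equation}
If $L_m\in S(m)$ then the lattices $L_m'$ form a precompact sequence, and all its limit points are critical. In particular,
\[
\Lambda_{k,d}=4\pi^2\Big(\frac{\lceil k/2\rceil}{\Delta_{d-1}}\Big)^{\!2/d}\big(1+O(k^{-2})\big)\qquad\text{as }k\to\infty .
\]
\end{theorem}

Geometrically, $T_L$ fibers over a circle of length $m$ with fiber $T_{L'}$, and every eigenfunction with eigenvalue below $\lambda_k$ is a function on that circle. The fibers approach maximizers of the \emph{first} eigenvalue in dimension $d-1$. After rescaling to unit volume, the diameter is comparable to $k^{1-1/d}$ and the injectivity radius is comparable to $k^{-1/d}$. The theorem is proved in Section~\ref{sec:collapse}.

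A linear map takes an ellipsoid of volume $V$ to the unit ball, whose volume we denote by $\omega_d$, and takes $\Z^d$ to a lattice of determinant $\omega_d/V$. Thus the least possible count in the ellipsoid is $2m-1$ for the first $m$ with $D_m\leq\omega_d/V$, and \eqref{eq:twosided} gives the next result.

\begin{corollary}[Fewest integer points in a large ellipsoid]
Among open ellipsoids in $\R^d$ that are centered at the origin and have volume $V$, the least number of enclosed integer points is
\[
\frac{2\Delta_{d-1}}{\omega_d}\,V+O(1)\qquad\text{as }V\to\infty .
\]
\end{corollary}

For $n\leq8$ the critical lattice is unique up to isometry \cite{CS,Martinet,Vet}. It is the root lattice $Q$ in Table~\ref{tab:constants}, scaled so that its minimal vectors, or \emph{roots}, have length $1$. The number $\rho_n$ in the table is the covering radius of $Q$.

\begin{table}[ht]
\begin{tabular}{lcccccccc}
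\toprule
$d=n+1$ & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\
\midrule
$Q$ & $A_1$ & $A_2$ & $A_3$ & $D_4$ & $D_5$ & $E_6$ & $E_7$ & $E_8$\\
$\Delta_n^2$ & $1$ & $3/4$ & $1/2$ & $1/4$ & $1/8$ & $3/64$ & $1/64$ & $1/256$\\
$\rho_n^2$ & $1/4$ & $1/3$ & $1/2$ & $1/2$ & $5/8$ & $2/3$ & $3/4$ & $1/2$\\
$(\omega_d/2\Delta_n)^{2/d}$ & 1.57 & 1.80 & 1.87 & 1.94 & 1.94 & 1.98 & 2.01 & 2.07\\
\bottomrule
\end{tabular}
\medskip
\caption{\label{tab:constants}Critical lattices. The last row is the limiting ratio of $\Lambda_{k,d}$ to the Weyl term $4\pi^2(k/\omega_d)^{2/d}$, to two decimal places.}
\end{table}

Call $\theta\in\R^n$ an \emph{extremal shift} if $|\theta|=\rho_n$ and $|\theta\cdot x|\leq1/2$ for every root $x$. (These points are the deep holes of $Q$ nearest the origin.) For $\ell>0$, $\theta\in\R^n$ and a positive definite matrix $A$, define
\begin{equation}\label{eq:param}
L(\ell,\theta,A)=\big\{\big(\ell(j+\theta\cdot x),A^{1/2}x\big):j\in\Z,\ x\in Q\big\}\subset\R\times\R^n .
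\end{equation}

\begin{theorem}[Exact maximizers in dimensions up to $9$]\label{th:exact}
Let $2\leq d\leq9$. For all large $k$,
\[
\Lambda_{k,d}=4\pi^2\bigg(\frac{m^4}{\Delta_n^2\,(m^2-\rho_n^2)}\bigg)^{\!1/d},
\]
and $S(m)$ consists, up to isometry, of the lattices $L(1/m,\theta,I-\theta\theta^T/m^2)$ with $\theta$ an extremal shift.
\end{theorem}

The proof is in Section~\ref{sec:exact}. In the plane there is no need for $k$ to be large.

\begin{theorem}[Kao--Lai--Osting conjecture for flat tori]\label{th:plane}
For every $k\geq1$,
\[
\Lambda_{k,2}=\frac{4\pi^2m^2}{\sqrt{m^2-1/4}} .
\]
Up to similarity, the only maximizer is the quotient of $\R^2$ by the lattice with basis $(1,0)$, $\big(1/2,\sqrt{m^2-1/4}\,\big)$.
\end{theorem}

Section~\ref{sec:plane} contains the proof, which uses only the two lemmas in Section~\ref{sec:columns}.

Next we state the inequality behind Theorem~\ref{th:collapse}. For a point $x$ in any Euclidean space, let
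\[
h(x)=\sqrt{(1-|x|^2)_+}\,,
\]
so that $2h(x)$ is the length of the chord over $x$ in the unit ball of one dimension higher. For a lattice $M$ define
\[
\Phi(M)=\det M\sum_{x\in M}h(x) .
\]

\begin{theorem}[Sharp chord inequality]\label{th:chord}
Let $n\geq1$. Every lattice $M\subset\R^n$ satisfies
\[
\Phi(M)\geq\Delta_n ,
\]
with equality if and only if $M$ is critical. Further, if $\Phi(M_i)\to\Delta_n$ then a subsequence of $(M_i)$ converges to a critical lattice.
\end{theorem}

The proof in Section~\ref{sec:chord} combines the estimates of the next two sections.

\section{\bf Shifted columns --- counting function estimates}\label{sec:columns}

In this section $L$ is a lattice of any dimension $d\geq1$, and $\ell=\ell(L)$. Choose coordinates $(t,x)\in\R\times\R^{d-1}$ in which the shortest vector is $(\ell,0)$. Then
\[
\det L=\ell\det L' ,
\]
where the zero-dimensional lattice has determinant $1$. The points of $L$ over a given $x\in L'$ form a \emph{column}, whose heights $t$ run through a shifted lattice $\ell(\Z+\sigma)$. The column over $x=0$ is the \emph{axis}.

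\begin{lemma}[Bounds that are uniform in the shift]\label{le:column}
For all $a\geq0$, $\ell>0$ and $\sigma\in\R$,
\begin{align}
\ell\cdot\#\{t\in\ell(\Z+\sigma):|t|<a\}&\geq2a-\ell,\label{eq:count}\\
\ell\sum_{t\in\ell(\Z+\sigma)}\sqrt{(a^2-t^2)_+}&\geq\frac\pi2a^2-\ell a.\label{eq:semicircle}
\end{align}
\end{lemma}

\begin{proof}
If the interval $(-a,a)$ contains $j$ of the points then they cut it into $j+1$ pieces, each of length at most $\ell$. That proves \eqref{eq:count}. To get \eqref{eq:semicircle}, replace $a$ with $\sqrt{a^2-u^2}$ in \eqref{eq:count} and integrate over $0<u<a$.
\end{proof}

Write $K=K(L)$ for the number of pairs $\pm w$ of interior points of $L$ that lie off the axis.

\begin{lemma}[Trade-off between the axis and the other columns]\label{le:tradeoff}
If $N(L)\leq2m-1$ then
\[
m\ell\geq1+K\ell,\qquad\text{and}\qquad h(x)\leq\frac{(K+1)\ell}{2}\quad\text{for all nonzero }x\in L' .
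\]
\end{lemma}

\begin{proof}
The axis has $2\lceil1/\ell\rceil-1$ interior points, and so $m\geq\lceil1/\ell\rceil+K$. The column over $x\neq0$ has at most $K$ interior points, since their negatives lie in a different column. Now apply \eqref{eq:count} with $a=h(x)$.
\end{proof}

Summing over the columns lowers the dimension by one and raises the power of $h$ by one. Accordingly we let
\[
\Psi(M)=\det M\sum_{x\in M}h(x)^2 .
\]

\begin{proposition}[Lower bounds by projection]\label{pr:projection}
If $\ell<1$ and $r=\sqrt{1-\ell}$ then
\begin{align}
N(L)\det L&\geq\big(2-\sqrt\ell\,\big)\,r^{d}\,\Phi(L'/r),\label{eq:NPhi}\\
\Phi(L)&\geq\big(\tfrac\pi2-\sqrt\ell\,\big)\,r^{d+1}\,\Psi(L'/r).\label{eq:PhiPsi}
\end{align}
\end{proposition}

\begin{proof}
Keep only the columns with $|x|<r$. For these we have $h(x)>\sqrt\ell$, so that $\ell\leq\sqrt\ell\,h(x)$. Lemma~\ref{le:column} with $a=h(x)$ therefore gives
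\[
\ell N(L)\geq\big(2-\sqrt\ell\,\big)\sum_{x\in L',\,|x|<r}h(x),\qquad
\ell\sum_{w\in L}h(w)\geq\big(\tfrac\pi2-\sqrt\ell\,\big)\sum_{x\in L',\,|x|<r}h(x)^2 .
\]
Use that $h(x)\geq r\,h(x/r)$, and multiply by $\det L'=r^{d-1}\det(L'/r)$.
\end{proof}

The proposition assumes nothing about $L'$, which may itself be very degenerate.

\section{\bf Stretching and averaging --- determinant estimates}\label{sec:averaging}

Our aim is to turn a lattice $M$ into one that has no nonzero interior points and has determinant at most $\Phi(M)$. Points near the unit sphere can be pushed out cheaply by stretching, while points deep inside the ball are better discarded by passing to a sublattice. A sum over $\pm x$ will mean a sum over pairs of opposite nonzero vectors, with each pair counted once.

The first lemma is a weak form of Minkowski's theorem on the successive minima of a ball.

\begin{lemma}[Cost of stretching]\label{le:stretch}
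Every lattice $M\subset\R^n$ satisfies
\[
(\det M)^2\geq\Delta_n^2\Big(1-\sum_{\pm x\ \mathrm{primitive}}h(x)^2\Big).
\]
\end{lemma}

\begin{proof}
Let $\pm x_1,\dots,\pm x_s$ be the primitive interior vectors. We claim $\det M\geq\Delta_n\prod|x_i|$. When $s=0$ this is the definition of $\Delta_n$. When $s\geq1$, stretch by the factor $1/|x_1|$ in the direction of $x_1$ while fixing $x_1^\perp$. The determinant is divided by $|x_1|$, the vector $x_1$ ceases to be interior, and no vector gets shorter. The claim follows by induction. Lastly, $\prod|x_i|^2=\prod(1-h(x_i)^2)\geq1-\sum h(x_i)^2$.
\end{proof}

The next proposition will rule out collapse in a second direction.

\begin{proposition}[Lower bound for $\Psi$]\label{pr:Psi}
Every lattice $M\subset\R^{n-1}$ satisfies $\Psi(M)\geq\Delta_n/\sqrt2$.
\end{proposition}

\begin{proof}
For $s\geq0$ we have
\begin{equation}\label{eq:capped}
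\int_\R\min\{1,2(s-t^2)_+\}\,dt=\frac83\Big(s^{3/2}-\big(s-\tfrac12\big)_+^{3/2}\Big)\leq2s .
\end{equation}
Indeed, $\frac83s^{3/2}\leq2s$ when $s\leq9/16$, and for $s\geq9/16$ the middle expression has derivative $4\big(\sqrt s-\sqrt{s-1/2}\,\big)\leq2$.

Let $T=\sum_{x\in M}h(x)^2$, so that $T\geq1$. Choose a homomorphism $\sigma:M\to\R/\Z$ at random with respect to Haar measure, and erect shifted columns over $M$ to form the lattice
\[
M_\sigma=\{(t,x):x\in M,\ t\in T(\Z+\sigma(x))\}\subset\R^n .
\]
Its determinant is $T\det M=\Psi(M)$, and it has no nonzero interior points over $x=0$. For each $x\neq0$ the shift $\sigma(x)$ is uniformly distributed. Hence by \eqref{eq:capped},
\[
\mathbb{E}\sum_{\pm w\in M_\sigma}\min\{1,2h(w)^2\}\leq\frac1T\sum_{\pm x\in M}2h(x)^2=\frac{T-1}{T}<1 .
\]
For some $\sigma$ the sum on the left is less than $1$. Then none of its terms equals $1$, and so $\sum_{\pm w}h(w)^2<1/2$. Lemma~\ref{le:stretch} gives $\det M_\sigma\geq\Delta_n/\sqrt2$.
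\end{proof}

Now we treat $\Phi$, first for lattices that have a very short vector and then for those that do not.

\begin{proposition}[Removing a short vector]\label{pr:descent}
If $M\subset\R^n$ has $\ell(M)<1/11$ then some sublattice $M_1$ of finite index satisfies $\Phi(M_1)<\Phi(M)$ and $N(M_1)<N(M)$.
\end{proposition}

\begin{proof}
Let $v$ be a shortest vector and put $u=1/|v|>11$. By \eqref{eq:semicircle},
\[
\sum_{j\in\Z}h(jv)\geq\frac\pi2u-1>1.47u .
\]
There is a prime $q$ with $u\leq q\leq1.47u$. For $u\leq24$ one may take the first of $13,17,23,29$ that is at least $u$. For $u>24$ one applies, with $j=\lceil u\rceil$, Nagura's theorem \cite{Nagura} that a prime lies between $j$ and $6j/5$ whenever $j\geq25$.

Choose $\xi$ uniformly among the homomorphisms $M\to\Z/q\Z$ with $\xi(v)=1$. Such homomorphisms exist since $v$ is primitive, and their kernels have index $q$. Let $x$ be a nonzero interior point of $M$. Then $x\notin qM$, because $q\,\ell(M)\geq1$. If $x\in\Z v+qM$, it follows that $\xi(x)\neq0$. Otherwise $x$ and $v$ are linearly independent in $M/qM$, and $\xi(x)=0$ with probability $1/q$. Therefore
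\[
\mathbb{E}\,\Phi(\ker\xi)\leq\det M\Big(q+\sum_{x\in M\setminus\Z v}h(x)\Big)<\Phi(M) .
\]
Take $M_1=\ker\xi$ for a $\xi$ that does at least as well as the average. It has fewer interior points than $M$ since it omits $v$.
\end{proof}

\begin{proposition}[Lattices with no short vector]\label{pr:base}
If $M\subset\R^n$ has $1/11\leq\ell(M)<1$ then $\Phi(M)>\Delta_n$.
\end{proposition}

\begin{proof}
Put
\[
Y=\sum_{\pm x\in M}h(x)>0,\qquad B=1+2Y ,
\]
so that $\Phi(M)=B\det M$. We will pass to a sublattice and then stretch. The index has to be chosen in a narrow window, and so it cannot be restricted to primes. Call a positive integer \emph{good} if at most one of $2,3,5,7$ divides it.

\smallskip
Step 1 --- Choosing the index. We claim some good $q$ satisfies
\begin{equation}\label{eq:window}
q^4<B^2(q^2-Y^2) .
\end{equation}
This inequality says $q_-<q<q_+$, where $q_\pm>0$ are determined by $q_+^2+q_-^2=B^2$ and $q_+q_-=BY$. Notice that
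\[
q_+<B,\qquad(q_+-q_-)^2=B(B-2Y)=B>1 .
\]
If $B\leq4$ then the window contains one of $1,2,3$, all of which are good. If $4<B\leq9$ then it contains two integers below $9$, and the only bad integer below $9$ is $6$. If $B>9$ then it contains three consecutive integers. At most two of them are even, and each of $3,5,7$ divides at most one of them. Three bad integers would require six such divisibilities, and so one of the three is good.

\smallskip
Step 2 --- Averaging over sublattices. Choose $\xi$ uniformly among all homomorphisms $M\to\Z/q\Z$. The kernel has index at most $q$. If $x$ is primitive in $M$ then $\xi(x)$ is uniformly distributed, and the primitive vector of $\ker\xi$ in the direction of $x$ is $ex$, where $e$ is the order of $\xi(x)$. Each divisor $e$ of $q$ occurs with probability $\varphi(e)/q$, where $\varphi$ is Euler's function.

Since $q$ is good, those of its divisors that are at most $10$ are powers of a single prime. Hence
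\[
\sum_{e\mid q,\ e\leq j}\varphi(e)\leq j,\qquad j=1,\dots,10 .
\]
The sequence $h(jx)$ is nonincreasing and vanishes for $j\geq11$, and so summation by parts gives
\[
\sum_{e\mid q}\varphi(e)h(ex)\leq\sum_{j=1}^{10}j\big(h(jx)-h((j+1)x)\big)=\sum_{j\geq1}h(jx) .
\]
Summing over the primitive pairs $\pm x$ of $M$, we find
\begin{equation}\label{eq:mean}
\mathbb{E}\sum_{\pm w\ \text{primitive in }\ker\xi}h(w)\leq\frac Yq .
\end{equation}

\smallskip
Step 3 --- Stretching. Fix $\xi$ for which the sum in \eqref{eq:mean} is at most $Y/q$. The corresponding sum of squares is at most $Y^2/q^2$. By Lemma~\ref{le:stretch} and \eqref{eq:window},
\[
(q\det M)^2\geq(\det\ker\xi)^2\geq\Delta_n^2\Big(1-\frac{Y^2}{q^2}\Big)>\frac{\Delta_n^2q^2}{B^2} .
\]
Thus $B\det M>\Delta_n$.
\end{proof}

\section{\bf Proof of Theorem~\ref{th:chord}}\label{sec:chord}

Step 1 --- The inequality. If $\ell(M)\geq1$ then $\Phi(M)=\det M\geq\Delta_n$, with equality exactly when $M$ is critical. If $1/11\leq\ell(M)<1$ then $\Phi(M)>\Delta_n$ by Proposition~\ref{pr:base}. If $\ell(M)<1/11$, apply Proposition~\ref{pr:descent} repeatedly. The number of interior points drops each time, and so we arrive at one of the first two cases, with a strictly smaller value of $\Phi$. Hence $\Phi(M)>\Delta_n$.

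\smallskip
Step 2 --- Compactness. Suppose $\Phi(M_i)\to\Delta_n$. The determinants are bounded, since $\det M_i\leq\Phi(M_i)$. If $\ell(M_i)\to0$ along a subsequence, then \eqref{eq:PhiPsi} in dimension $n$ and Proposition~\ref{pr:Psi} would give
\[
\Delta_n=\lim\Phi(M_i)\geq\frac{\pi}{2\sqrt2}\,\Delta_n ,
\]
which is false. So $\ell(M_i)$ is bounded away from $0$, and Mahler's theorem provides a convergent subsequence. The function $\Phi$ is continuous on the space of lattices, because $h$ is continuous with compact support. The limit therefore has $\Phi=\Delta_n$, and it is critical by Step~1. \qed

\section{\bf Proof of Theorem~\ref{th:collapse}}\label{sec:collapse}

If $M\subset\R^n$ is critical then $m^{-1}\Z\times M$ has exactly $2m-1$ interior points. This proves the upper bound in \eqref{eq:twosided}. Now take $L=L_m\in S(m)$ and write $\ell=\ell(L)$ and $K=K(L)$. By the upper bound,
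\begin{equation}\label{eq:budget}
m\ell\det L'\leq\Delta_n .
\end{equation}
All limits below are taken as $m\to\infty$.

\smallskip
Step 1 --- Convergence of the cross-section. The definition of $\Delta_d$ gives $\Delta_d\,\ell^d\leq\det L\leq\Delta_n/m$, and so $\ell\to0$. With $r=\sqrt{1-\ell}$, inequality \eqref{eq:NPhi} implies
\[
2\Delta_n\geq N(L)\det L\geq\big(2-o(1)\big)\Phi(L'/r) .
\]
By Theorem~\ref{th:chord} we have $\Phi(L'/r)\to\Delta_n$. Since $r\to1$, the same theorem shows that every subsequence of $(L_m')$ has a further subsequence converging to a critical lattice. In particular $\det L'\to\Delta_n$, and so $m\ell\leq1+o(1)$ by \eqref{eq:budget}. Lemma~\ref{le:tradeoff} now yields
\[
K\ell\to0 .
\]

\smallskip
Step 2 --- Only one column is occupied. Suppose $K\geq1$, and put $u=K\ell$. Lemma~\ref{le:tradeoff} says that $m\ell\geq1+u$, and that $h(x)\leq u$ for all nonzero $x\in L'$. The second fact means $\ell(L')^2\geq1-u^2$, so that $\det L'\geq\Delta_n(1-u^2)^{n/2}$. From \eqref{eq:budget} we get
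\[
(1+u)(1-u^2)^{n/2}\leq1 .
\]
This fails for small positive $u$. Hence $K=0$ for all large $m$.

\smallskip
Step 3 --- The length of the shortest vector. Let
\begin{equation}\label{eq:g}
g(s)=s\,(1-s^2/4)^{n/2} ,
\end{equation}
which is strictly increasing for small $s>0$. With $K=0$, Lemma~\ref{le:tradeoff} gives $\ell\geq1/m$ and $\ell(L')^2\geq1-\ell^2/4$. Thus
\[
\det L\geq\Delta_n\,g(\ell)\geq\Delta_n\,g(1/m) ,
\]
which is the lower bound in \eqref{eq:twosided}.

Suppose $\ell>1/m$. Apply to $L$ the stretch $(t,x)\mapsto(\alpha t,\beta x)$, where
\[
\alpha=\frac1{m\ell}<1,\qquad\beta^2=\frac{1-\alpha^2\ell^2/4}{1-\ell^2/4}>1 .
\]
In a column off the axis, the point $(t,x)$ nearest the origin has $t^2\leq\ell^2/4$ and $|x|^2\geq1-t^2$. Its image has squared length at least $\alpha^2t^2+\beta^2(1-t^2)$. That expression decreases with $t^2$ and equals $1$ when $t^2=\ell^2/4$. So the stretched lattice has no interior points off the axis, and it has $2m-1$ on the axis. Its determinant is
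\[
\alpha\beta^n\det L=\frac{g(1/m)}{g(\ell)}\det L<\det L ,
\]
contradicting $L\in S(m)$. Therefore $\ell=1/m$.

The sequence $(L_m)$ was arbitrary, and so these conclusions hold for every member of $S(m)$ once $m$ is large. The formula for $\Lambda_{k,d}$ follows from \eqref{eq:dictionary} and \eqref{eq:twosided}. \qed

\section{\bf Root lattices --- the optimal shifts}\label{sec:roots}

Assume $n\leq8$ in this section and the next. Write $R$ for the set of roots of $Q$, and $\rho=\rho_n$. For a symmetric matrix $P$ write $P[x]=x\cdot Px$, and let $\langle t\rangle$ be the distance from $t$ to the nearest integer. A column with shift $\sigma$ can sit at squared distance $1-\ell^2\langle\sigma\rangle^2$ from the axis and still miss the open ball. We must decide which shifts let the determinant drop the most.

We use the following standard facts about root systems of rank $n$ whose roots all have length $1$; see \cite[Chapter~VI]{Bourbaki} and \cite[Chapter~4]{Martinet}.

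\begin{itemize}
\item[(a)] (Eutaxy.) For each irreducible component, $\sum xx^T$ is a positive multiple of the orthogonal projection onto the span of that component. Hence $\tr P$ is a linear combination of the values $P[x]$ at the roots, with fixed positive coefficients.
\item[(b)] (Perfection.) If the system is irreducible and $P[x]=0$ for all its roots, then $P=0$.
\item[(c)] (Alcoves.) The hyperplanes $\theta\cdot x=j$, for $x\in R$ and $j\in\Z$, cut $\R^n$ into congruent simplices. The vertices $w$ of a simplex correspond to the nodes of the extended Dynkin diagram. Each node carries a label, namely its coefficient in the highest root, the extra node having label $1$. Vertices with label $1$ lie in $Q^*$. The set $R_w=\{x\in R:w\cdot x\in\Z\}$ is a root system of rank $n$, whose diagram is obtained by deleting the node of $w$. The edges leaving $w$ are the vectors of the basis dual to the simple roots of $R_w$, each divided by the label of its node.
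\end{itemize}

In each case in Table~\ref{tab:constants}, a simplex having a vertex at the origin can be chosen with another vertex $w$ such that $|w|=2\rho$. For $E_8$ it is the vertex with $R_w$ of type $D_8$, and in the other cases it is a longest vertex with label $1$. Since $|w\cdot x|\leq1$ for all roots, $w/2$ is an extremal shift. Thus extremal shifts exist.

\begin{proposition}[Best shifts to first order]\label{pr:shifts}
Suppose $\theta\in\R^n$ and a symmetric matrix $P$ satisfy
\[
P[x]\leq\langle\theta\cdot x\rangle^2\quad\text{for all }x\in R,\qquad\tr P\geq\rho^2 .
\]
Then $\theta$ is congruent modulo $Q^*$ to an extremal shift $\theta_0$ such that
\[
R_0=\{x\in R:2\theta_0\cdot x\in\Z\}
\]
is an irreducible root system of rank $n$.
\end{proposition}

\begin{proof}
Step 1 --- Types $A_1,A_2,A_3$. The roots are the differences $p_i-p_j$ of the vertices $p_0,\dots,p_n$ of a regular simplex, and $\tr P=\frac2{n+1}\sum_{i<j}P[p_i-p_j]$. Regard $t_i=\theta\cdot p_i$ as points on the circle $\R/\Z$. A random semicircle separates $t_i$ from $t_j$ with probability $2\langle t_i-t_j\rangle$, and it separates at most $\lfloor(n+1)^2/4\rfloor$ pairs. Therefore
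\[
\tr P\leq\frac2{n+1}\sum_{i<j}\langle t_i-t_j\rangle^2\leq\frac1{n+1}\sum_{i<j}\langle t_i-t_j\rangle\leq\frac{\lfloor(n+1)^2/4\rfloor}{2(n+1)}=\rho^2 .
\]
Equality must hold throughout, and so each $\langle t_i-t_j\rangle$ is $0$ or $1/2$. Choose $\theta_0\in\theta+Q^*$ with $\theta_0\cdot(p_i-p_0)\in\{0,1/2\}$ for all $i$. Then $|\theta_0\cdot x|=\langle\theta\cdot x\rangle$ for every root. The trace formula applied to $\theta_0\theta_0^T$ gives $|\theta_0|=\rho$, and clearly $R_0=R$.

\smallskip
Step 2 --- Distances to the vertices. In the remaining cases, write $\theta=\sum b_ww$ as a convex combination of the vertices of a simplex containing it. For $x\in R_w$ we have $P[x]\leq((\theta-w)\cdot x)^2$. Applying (a) to $R_w$ shows
\begin{equation}\label{eq:far}
|\theta-w|^2\geq\tr P\geq\rho^2\qquad\text{for every vertex }w .
\end{equation}
Hence for each vertex $z$,
\begin{equation}\label{eq:variance}
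\sum_wb_w|w-z|^2=|\theta-z|^2+\sum_wb_w|\theta-w|^2\geq2\rho^2 .
\end{equation}
We choose $z$ as in the next table. The distances come from (c). For example, the dual basis of $A_3$ has squared lengths $3/2,2,3/2$, and in the extended diagram of $E_7$ its nodes have labels $1,2,3$.

\begin{center}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccl}
\toprule
$R$ & $2\rho^2$ & $R_z$ & $|w-z|^2$ for $w\neq z$, grouped by component of $R_z$\\
\midrule
$D_4$ & $1$ & $4A_1$ & $(1),\ (1),\ (1),\ (1)$\\
$D_5$ & $\frac54$ & $2A_1+A_3$ & $(1),\ (1),\ (\frac32,\frac12,\frac32)$\\
$E_6$ & $\frac43$ & $3A_2$ & $(\frac43,\frac13),\ (\frac43,\frac13),\ (\frac43,\frac13)$\\
$E_7$ & $\frac32$ & $2A_3+A_1$ & $(\frac32,\frac12,\frac16),\ (\frac32,\frac12,\frac16),\ (\frac14)$\\
$E_8$ & $1$ & $A_1+E_7$ & $(1),\ (\frac13,\frac12,\frac35,\frac23,\frac34,\frac79,1)$\\
\bottomrule
\end{tabular}
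\smallskip
\end{center}

Step 3 --- Types $D_4,E_6,E_7,E_8$. Here $|w-z|^2\leq2\rho^2$ for every $w$, and so equality holds in \eqref{eq:variance}. Each $w$ with $b_w>0$ therefore satisfies $|w-z|^2=2\rho^2$, and by \eqref{eq:far} also $|\theta-w|=|\theta-z|=\rho$. Thus $(\theta-z)\cdot(w-z)=\frac12|w-z|^2$. By the table, these vertices belong to different components of $R_z$, and so the vectors $w-z$ are orthogonal. It follows that each nonzero $b_w$ equals $1/2$.

Hence $\theta$ is the midpoint of two vertices $w,w'$ with $|w-w'|=2\rho$. Both have label $1$, except that for $E_8$ one of them, say $w'$, is the vertex with $R_{w'}$ of type $D_8$.

\smallskip
Step 4 --- Type $D_5$. The table describes two vertices $z,\tilde z$, corresponding to the two branch nodes. The other four vertices have label $1$. Two of them lie at squared distances $1,3/2$ from $z,\tilde z$ respectively, and the other two at squared distances $3/2,1$. Since $|z-\tilde z|^2=1/2$, we have
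\[
\tfrac12\big(|w-z|^2+|w-\tilde z|^2\big)\leq\tfrac54=2\rho^2 ,
\]
with equality exactly for the vertices of label $1$. Average \eqref{eq:variance} over $z$ and $\tilde z$. We find that equality holds there for both, and that each $w$ with $b_w>0$ has label $1$ and satisfies $|\theta-w|=\rho$.

As $\sum b_w|w-z|^2=5/4$, the combination must involve a vertex $w$ with $|w-z|^2=1$ and a vertex $w'$ with $|w'-z|^2=3/2$. They belong to different components of $R_z$, and so $|w-w'|^2=5/2=4\rho^2$. Being at distance $\rho$ from each, $\theta$ is again their midpoint.

\smallskip
Step 5 --- Conclusion. In Steps 3 and 4 put $\theta_0=\theta-w=(w'-w)/2$. Here $w\in Q^*$ and $|\theta_0|=\rho$. Also $|\theta_0\cdot x|\leq1/2$ for all roots, because $w$ and $w'$ belong to the same simplex. Finally $R_0=R_{w'}$, which either equals $R$ or has type $D_8$.
\end{proof}

\section{\bf Proof of Theorem~\ref{th:exact}}\label{sec:exact}

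Put $\ell=1/m$. The lattice $L(\ell,\theta,A)$ in \eqref{eq:param} has determinant $\ell\Delta_n\sqrt{\det A}$. It has exactly $2m-1$ interior points if and only if
\begin{equation}\label{eq:empty}
A[x]\geq1-\ell^2\langle\theta\cdot x\rangle^2\qquad\text{for all nonzero }x\in Q .
\end{equation}

\smallskip
Step 1 --- The candidates. Let $\theta$ be an extremal shift and $A=I-\ell^2\theta\theta^T$, with $m\geq2$. Then \eqref{eq:empty} holds with equality at the roots. The other nonzero vectors of $Q$ have $|x|^2\geq2$, and so $A[x]\geq2(1-\ell^2\rho^2)\geq1$. Hence
\begin{equation}\label{eq:candidate}
D_m\leq\ell\Delta_n\sqrt{1-\ell^2\rho^2} .
\end{equation}
All these candidates have the same determinant. By \eqref{eq:dictionary}, it remains to show that for large $m$ every member of $S(m)$ is isometric to a candidate. Suppose this fails along a sequence $m\to\infty$.

\smallskip
Step 2 --- First order analysis. By Theorem~\ref{th:collapse} and the uniqueness of $Q$, after passing to a subsequence the offending minimizers are isometric to lattices $L(\ell,\theta,A)$ that satisfy \eqref{eq:empty} and have $A\to I$. The shift $\theta$ matters only modulo $Q^*$, and so we may assume it converges. By \eqref{eq:candidate},
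\begin{equation}\label{eq:detA}
\det A\leq1-\ell^2\rho^2 .
\end{equation}

Below, $c$ and $C$ are positive constants independent of $m$. Facts (a) and (b) imply Voronoi's estimate: if $E[x]\geq0$ on an irreducible root system of rank $n$ in $R$, then
\begin{equation}\label{eq:voronoi}
\tr E\geq c\sum_xE[x]\qquad\text{and}\qquad\tr E\geq c\,\|E\| ,
\end{equation}
where the sum runs over that system. Apply this to $E=A-I+\ell^2I/4$, which is nonnegative on $R$ by \eqref{eq:empty}. Since
\[
0\geq\log\det A=\tr(A-I)+O(\|A-I\|^2) ,
\]
we obtain $\|A-I\|\leq C(\ell^2+\|A-I\|^2)$, and hence $A=I+O(\ell^2)$.

Along a further subsequence, $(I-A)/\ell^2$ converges to some matrix $P$. By \eqref{eq:empty} and \eqref{eq:detA}, the pair $(\lim\theta,P)$ satisfies the hypotheses of Proposition~\ref{pr:shifts}. Thus after subtracting a fixed vector of $Q^*$ we may write
\[
\theta=\theta_0+\delta,\qquad\delta\to0 ,
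\]
with $\theta_0$ and $R_0$ as in that proposition.

\smallskip
Step 3 --- Rigidity. Define
\[
A_0=I-\ell^2\theta_0\theta_0^T,\qquad E=A-A_0+\ell^2\delta\delta^T .
\]
For $x\in R_0$ the number $\theta_0\cdot x$ is $0$ or $\pm1/2$. In the first case $\langle\theta\cdot x\rangle=|\delta\cdot x|$ for large $m$, and \eqref{eq:empty} gives $E[x]\geq0$. In the second case $\langle\theta\cdot x\rangle=\frac12-|\delta\cdot x|$, and \eqref{eq:empty} gives $E[x]\geq\ell^2|\delta\cdot x|$.

The roots of the second kind span $\R^n$. For if $u\neq0$ were orthogonal to all of them, the nonzero form $(u\cdot x)(\theta_0\cdot x)$ would vanish on $R_0$, contrary to (b). So \eqref{eq:voronoi} yields
\[
\tr E\geq c\,\big(\|E\|+\ell^2|\delta|\big) .
\]
Both $A$ and $A_0$ equal $I+O(\ell^2)$. Differentiating $\log\det$ along the segment between them, we find
\begin{align*}
\log\det A-\log\det A_0&\geq\tr(A-A_0)-C\ell^2\|A-A_0\|\\
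&\geq(c-C\ell^2)\|E\|+\ell^2|\delta|\big(c-(1+C\ell^2)|\delta|\big) .
\end{align*}
The left side is at most $0$ by \eqref{eq:detA}. Hence $E=0$ and $\delta=0$ for large $m$. That is, $\theta=\theta_0$ and $A=A_0$, so the minimizer is a candidate after all. This contradiction proves the theorem. \qed

\section{\bf Proof of Theorem~\ref{th:plane}}\label{sec:plane}

Here $n=1$, and the function $g(s)=s\sqrt{1-s^2/4}$ from \eqref{eq:g} is strictly increasing on $[0,1]$. The lattice with basis
\begin{equation}\label{eq:planar}
\Big(\frac1m,0\Big),\qquad\Big(\frac1{2m},\sqrt{1-\frac1{4m^2}}\,\Big)
\end{equation}
has $2m-1$ interior points and determinant $g(1/m)$. It is similar to the lattice in the theorem, and every planar lattice is similar to its dual. By \eqref{eq:dictionary}, then, we need only show that $N(L)\leq2m-1$ implies $\det L\geq g(1/m)$, with equality only for isometric copies of \eqref{eq:planar}.

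Write $\ell=\ell(L)$ and $L'=a\Z$ with $a>0$, so that $\det L=\ell a$. The column over $a$ contains a point with $|t|\leq\ell/2$, and that point has length at least $\ell$. Thus
\[
\ell\leq2a/\sqrt3<1.16\,a .
\]
If $\ell>1$ then $\det L>\sqrt3/2=g(1)\geq g(1/m)$. So assume $\ell\leq1$.

\smallskip
Case I: $K=0$. Lemma~\ref{le:tradeoff} gives $\ell\geq1/m$ and $a^2\geq1-\ell^2/4$. Hence $\det L\geq g(\ell)\geq g(1/m)$. Equality requires $\ell=1/m$ and $h(a)=\ell/2$. The column over $a$ then misses the open ball only if its shift is $1/2$, and so $L$ is the lattice \eqref{eq:planar}.

\smallskip
Case II: $K\geq1$. Now $a<1$. We will prove $m\ell a\geq1$, which suffices since $1/m>g(1/m)$. Lemma~\ref{le:tradeoff} gives $m\ell\geq1+K\ell$ and $K\ell\geq h(a)$. We may also bound $K$ from below by applying \eqref{eq:count} to the first $J$ columns. Hence
\begin{equation}\label{eq:F}
m\ell a\geq F_0(a):=a\big(1+h(a)\big),\qquad
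m\ell a\geq F_J(a):=a\Big(1+2\sum_{j=1}^Jh(ja)-1.16\,Ja\Big)
\end{equation}
for every $J\geq1$.

If $a\leq0.25$, take $J=\lfloor1/a\rfloor$. Inequality \eqref{eq:semicircle} shows
\[
F_J(a)\geq\frac\pi2-a-1.16\,a>1.03 .
\]
For larger $a$ we use the following values, rounded down.

\begin{center}
\smallskip
\begin{tabular}{cccc}
\toprule
interval & function & value at left end & value at right end\\
\midrule
$[0.25,0.45]$ & $F_2$ & 1.02 & 1.17\\
$[0.45,0.6]$ & $F_1$ & 1.01 & 1.14\\
$[0.6,1]$ & $F_0$ & 1.08 & 1\\
\bottomrule
\end{tabular}
\smallskip
\end{center}

On each interval the factor in parentheses in \eqref{eq:F} is concave, and it is positive at both endpoints. So the function is log-concave there and takes its minimum at an endpoint. Thus $m\ell a\geq1$ in all cases. \qed

\section{\bf Future directions}\label{sec:future}

\subsection*{Literature on optimizing high eigenvalues}
Antunes and Freitas \cite{AF} proved that rectangles minimizing the $k$-th Dirichlet eigenvalue converge to a square. Van den Berg, Bucur and Gittins \cite{BBG} treated Neumann maximization, and the cube was shown to be asymptotically optimal by van den Berg and Gittins \cite{BG} in dimension $3$ and by Gittins and Larson \cite{GL} in all dimensions. In those problems a boundary term in the counting function penalizes long thin shapes. Laugesen and Liu \cite{LL} found how a shift of the lattice changes that penalty, and gave examples in which it is too weak to prevent degeneration. A torus has no boundary term at all, and Theorem~\ref{th:collapse} shows what selects the optimizer in its place.

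Kao, Lai and Osting \cite{KLO} made a separate conjecture about maximizing over all Riemannian metrics on the $2$-torus, where spheres are expected to bubble off. Recent progress on it is due to Pigazzini \cite{Pigazzini} and Kang \cite{Kang}. Our results concern flat metrics only.

\subsection*{Open problem for small $k$}
Does the formula in Theorem~\ref{th:exact} hold for every $k$ when $3\leq d\leq8$, as the computations in \cite{KOT} suggest? Our proof uses compactness and gives no explicit threshold. At $k=1$ the formula amounts to the optimality of the root lattice packing in dimension $d$, and so an argument covering all $k$ would have to contain or invoke those classical theorems.

\subsection*{Open problem for the Leech lattice}
Cohn and Kumar \cite{CK} proved that the Leech lattice, suitably scaled, is the only critical lattice in dimension $24$, so that $\Delta_{24}=2^{-24}$. Theorem~\ref{th:collapse} therefore identifies the limiting cross-section of the optimal $25$-dimensional tori, and gives
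\[
\Lambda_{k,25}=4\pi^2\big(2^{24}\lceil k/2\rceil\big)^{2/25}\big(1+O(k^{-2})\big) .
\]
To find the exact value one would need an analogue of Proposition~\ref{pr:shifts} for the minimal vectors of the Leech lattice, which do not form a root system.

\end{document}
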